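\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}

\begin{document}

\title[A short proof on sums of dilates]{A short proof of the Hamidoune--Ru\'e theorem on sums of dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an odd prime and let $A$ be a finite set of integers with $0\in A$, $\gcd(A)=1$ and $|A|>8k^k$. Hamidoune and Ru\'e proved that $|2\cdot A+k\cdot A|>(k+2)|A|$, unless every nonempty class of $A$ modulo $k$ meets $k$ classes modulo $k^2$. We give a self-contained proof of about one page, which needs only $|A|>2k^2k!$.

For all sets of that size we deduce the best possible bound $|2\cdot A+k\cdot A|\ge (k+2)|A|-(k+1)^2/2$. A short supplement extends both results to every odd $k\ge3$.
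\end{abstract}

\maketitle

\section{Introduction}

For finite nonempty sets $X,Y$ of integers and an integer $u$, put
$$X+Y=\{x+y : x\in X,\ y\in Y\}\quad\text{and}\quad u\cdot X=\{ux : x\in X\}.$$
The only fact about sumsets that we take for granted is $|X+Y|\ge |X|+|Y|-1$.

Bukh~\cite{bukh} found the asymptotically sharp lower bound for a sum of dilates of a set $A\subset\Z$. For large $|A|$, the minimum of $|A+k\cdot A|$ was determined by Cilleruelo, Hamidoune and Serra~\cite{CHS} when $k$ is a prime, and by Du, Cao and Sun~\cite{DCS} when $k$ is a prime power or a product of two primes. Hamidoune and Ru\'e~\cite{HR} studied $2\cdot A+k\cdot A$ for an odd prime $k$. Their main result \cite[Theorem~5.2]{HR} is the following. If $0\in A$, $\gcd(A)=1$, $|A|>8k^k$, and some nonempty class of $A$ modulo $k$ meets at most $k-1$ classes modulo $k^2$, then
\begin{equation}\label{eq:HR}
|2\cdot A+k\cdot A|>(k+2)|A|.
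\end{equation}
They deduced that $|2\cdot A+k\cdot A|\ge(k+2)|A|-k^2-k+2$ whenever $|A|>8k^k$. Ljuji\'c~\cite{L} extended this corollary to odd prime powers and to products of two odd primes. A bounded error term was later obtained for any two coprime coefficients by Balog and Shakan~\cite{BS}, and for any number of them by Shakan~\cite{S}; see Yan~\cite{Y} for higher dimensions. These general theorems do not give \eqref{eq:HR} in the stated range. For instance, the error term of \cite{BS} is $(2k)^{k^2+O(k)}$ in our case.

We give a shorter proof of \eqref{eq:HR}. Its framework comes from \cite{CHS,HR}: split $A$ modulo $k$, find new sums by a shift modulo $k^2$, and raise the coefficient of $|A|$ by induction. The shift is useless on a class that meets $k$ classes modulo $k^2$. For this reason the proof in \cite{HR} permutes only the remaining classes, and it needs a second argument, based on ``faithful'' and ``$2$-full'' classes, when just one remains. That case has to be treated in the induction and again in the main theorem.

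The simplification is that \emph{every} class can be credited with the size of \emph{any} other class. The induction step is then a single sum around a cycle, and the main theorem is one more sum. Neither has an exceptional class.

Section 2 fixes the notation. Section 3 contains a variant of \cite[Proposition~3.2]{HR}. That proposition is applied in \cite{HR,L} to two classes, one of which must first be shown to contain both parities. The variant takes the two parities from $A$ itself, so this condition disappears. Section 4 gives the resulting estimate for two arbitrary classes. In Section 5 we prove
$$|2\cdot A+k\cdot A|\ge (k+2)|A|-2\,k!$$
for all $A$ (factorial constants already occur for $A+k\cdot A$ in \cite{CHS,DCS}), and then \eqref{eq:HR} for $|A|>2k^2k!$.

What follows Theorem~\ref{main} is not needed for \eqref{eq:HR}. There we replace the constant $k^2+k-2$ by the optimal $(k+1)^2/2$ and, in Section 6, we drop the assumption that $k$ is prime. As far as we know, these two additions are new.

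\section{Preliminaries and notation}

Until Section 6, $k$ is an odd prime. For a finite nonempty set $X\subset\Z$, put
$$f(X)=|2\cdot X+k\cdot X|.$$
As in \cite{HR}, the \emph{$n$-components} of $X$ are its nonempty intersections with the classes modulo $n$. A \emph{component} is a $k$-component. It meets at most $k$ classes modulo $k^2$, and it is \emph{semi-full} if it meets exactly $k$.

A finite set $A\subset\Z$ is \emph{normal} if $0\in A$ and $\gcd(A)=1$. Translating and rescaling do not change $f$, so a set with at least two elements may be taken to be normal. A normal set $A$ has an even element, an odd element, and at least two components. For a component $C$ of $A$, put
$$w(C)=|2\cdot C+k\cdot A|\ge f(C).$$
The sets $2\cdot C+k\cdot A$ lie in distinct classes modulo $k$, and hence
\begin{equation}\label{eq:sum}
f(A)=\sum_C w(C).
\end{equation}

\section{A tool}

\begin{lemma}\label{tool}
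Let $X,Y$ be nonempty subsets of a normal set $A$, and let $q\in\{1,k\}$. If $Y$ lies in one class modulo $q$ and $X$ meets $t$ classes modulo $kq$, then
$$|2\cdot X+k\cdot A|\ge 2|X|+t(|Y|-2).$$
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_t$ be the $kq$-components of $X$. For a nonempty $Z\subset Y$, the sets $2\cdot X_i+k\cdot Z$ lie in distinct classes modulo $kq$, so
\begin{equation}\label{eq:Z}
|2\cdot X+k\cdot Z|\ge\sum_{i=1}^t(|X_i|+|Z|-1)=|X|+t(|Z|-1).
\end{equation}
Let $B$ be the set of even elements of $A$, or the set of odd ones. Then
$$|2\cdot X+k\cdot B|\ge |X|+t(|B\cap Y|-1).$$
This follows from \eqref{eq:Z} if $B$ meets $Y$, and from $B\ne\emptyset$ otherwise. The two choices of $B$ give sums of opposite parities, so we may add the two bounds.
\end{proof}

\section{The contribution of a component}

\begin{lemma}\label{key}
Let $C$ and $D$ be distinct components of a normal set $A$. Then
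$$w(C)\ge |D|+
\begin{cases}
(k+1)|C|-2k & \text{if $C$ is semi-full,}\\
f(C) & \text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
If $C$ is semi-full, apply Lemma~\ref{tool} with $q=t=k$, $X=C$, and $Y$ the larger of $C$ and $D$. It gives $w(C)\ge 2|C|+k|Y|-2k\ge |D|+(k+1)|C|-2k$.

Otherwise we use the shift argument of \cite{CHS,HR}. The image $R$ of $2\cdot C$ in $\Z/k^2\Z$ has fewer than $k$ elements. Take $c\in C$ and $d\in D$. The images of $2\cdot C+k\cdot C$ and $2\cdot C+k\cdot D$ are $R+kc$ and $R+kd$. They have the same size, and they differ because $k(d-c)$ has order $k>|R|$. So $2x+kd\notin R+kc$ for some $x\in C$, and the $|D|$ elements of $2x+k\cdot D$ all lie outside $2\cdot C+k\cdot C$.
\end{proof}

\section{Large sets}

We begin with a bound valid for sets of any size.

\begin{theorem}\label{all}
Every finite nonempty set $A$ of integers satisfies
$$|2\cdot A+k\cdot A|\ge (k+2)|A|-2\,k!.$$
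\end{theorem}

\begin{proof}
Put $\gamma_s=2k(s-1)!$. We show by induction on $s=1,\dots,k$ that
\begin{equation}\label{eq:ind}
f(A)\ge (s+2)|A|-\gamma_s\quad\text{for all }A.
\end{equation}
This is clear for $|A|=1$, so let $A$ be normal, with components $C_1,\dots,C_r$. If $s\le r$, and in particular if $s\le2$, then Lemma~\ref{tool} with $q=1$ and $X=Y=A$ gives $f(A)\ge 2|A|+s(|A|-2)$, which is enough.

Let $s>r$ and put $C_{r+1}=C_1$. By the induction hypothesis, both expressions after the brace in Lemma~\ref{key} are at least $(s+1)|C|-\gamma_{s-1}$. Thus \eqref{eq:sum} gives
$$f(A)\ge\sum_{i=1}^r\bigl(|C_{i+1}|+(s+1)|C_i|-\gamma_{s-1}\bigr)=(s+2)|A|-r\gamma_{s-1},$$
and $r\gamma_{s-1}\le(s-1)\gamma_{s-1}=\gamma_s$.
\end{proof}

Since $k!\le 2k^{k-2}$, we have $2k^2k!\le 4k^k$. The next statement therefore contains the theorem of Hamidoune and Ru\'e.

\begin{theorem}\label{main}
Let $A$ be a finite set of integers with $0\in A$ and $\gcd(A)=1$. Suppose that some $k$-component $C$ of $A$ meets at most $k-1$ classes modulo $k^2$. Then
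$$|2\cdot A+k\cdot A|\ge (k+2)|A|+\frac{|A|}{k}-2k\cdot k!.$$
In particular, $|2\cdot A+k\cdot A|>(k+2)|A|$ if $|A|>2k^2k!$.
\end{theorem}

\begin{proof}
Let $m\ge |A|/k$ be the largest size of a component. Every component $T$ satisfies
\begin{equation}\label{eq:T}
w(T)\ge (k+2)|T|-2\,k!+(m-|T|).
\end{equation}
Indeed, for $|T|=m$ this follows from Theorem~\ref{all}. For $|T|<m$, apply Lemma~\ref{key} to $T$ and a largest component: by Theorem~\ref{all}, both expressions after the brace are at least $(k+1)|T|-2\,k!$.

Take a component $D\ne C$. As $C$ is not semi-full, the same two results give
$$w(C)\ge (k+2)|C|-2\,k!+|D|.$$
Add this to the inequalities \eqref{eq:T} for all $T\ne C$. There are at most $k$ inequalities, and their last terms add up to at least $|D|+(m-|D|)=m$. By \eqref{eq:sum}, we get $f(A)\ge (k+2)|A|-2k\cdot k!+m$.
\end{proof}

For the sharp bound, we count extreme sums as in \cite[Lemma~4.1]{HR}, but once for each parity.

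\begin{corollary}\label{sharp}
Every finite set $A$ of integers with $|A|>2k^2k!$ satisfies
$$|2\cdot A+k\cdot A|\ge (k+2)|A|-\frac{(k+1)^2}{2}.$$
Equality holds for arbitrarily large sets.
\end{corollary}

\begin{proof}
We may assume that $A$ is normal and, by Theorem~\ref{main}, that all its components are semi-full. Let $B$ be the set of even elements of $A$, or the set of odd ones, and suppose that $B$ meets $j$ components. A component $C$ that misses $B$ has $|2\cdot C+k\cdot B|\ge|C|$. For the others, \eqref{eq:Z} gives
$$|2\cdot C+k\cdot(B\cap C)|\ge |C|+k|B\cap C|-k.$$
Outside this last sumset, $2\cdot C+k\cdot B$ contains $2\max C+kb$ for every $b\in B$ above $\max(B\cap C)$, and $2\min C+kb$ for every $b\in B$ below $\min(B\cap C)$. The $j$ sets $B\cap C$ have distinct maxima and distinct minima, so this yields at least $2\binom j2$ further sums in total. Hence
$$|2\cdot A+k\cdot B|\ge |A|+k|B|-j(k+1-j)\ge |A|+k|B|-\frac{(k+1)^2}4.$$
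Adding over the two choices of $B$ proves the bound.

For equality, take $j=(k+1)/2$, $n\ge k$ and $A=\{2i+kx : 0\le i<j,\ 0\le x<n\}$. Each of the $j$ sets $2\cdot C+k\cdot A$ is an affine image of
$$\{2u+kx : 0\le u<n+j-1,\ 0\le x<n\}.$$
The even and the odd elements of this set form two progressions of difference $2$, with $2(n+j-1)+k(n-2)=(k+2)n-2j$ terms altogether. So $f(A)=(k+2)|A|-2j^2$.
\end{proof}

\section{Composite coefficients}

Now let $k\ge3$ be any odd integer. Primality was used only once, to find the order of $k(d-c)$ in Lemma~\ref{key}. The next lemma replaces that step; related estimates for a product of two primes appear in \cite{L}. Write $\mu$ and $m$ for the smallest and the largest size of a component of $A$.

\begin{lemma}\label{composite}
Let $C$ and $D$ be distinct components of a normal set $A$. If $C$ is not semi-full, then $w(C)\ge f(C)+\min\{|D|,3\mu\}$.
\end{lemma}

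\begin{proof}
Keep the notation of the proof of Lemma~\ref{key}. That proof applies unless $R$ is invariant under the subgroup $H$ generated by $k(d-c)$, so assume that it is. As $H$ is nontrivial and $k$ is odd, $|H|\ge3$.

Since $A$ is normal, the elements $k(e-c)$ with $e\in A$ generate a subgroup of order $k>|R|$. So $R+ke\ne R+kc$ for some $e\in A$. Both sets are unions of cosets of $H$ and have the same size, so the first has at least three elements outside the second. Each of these classes modulo $k^2$ contains a set $2x+k\cdot E$, where $x\in C$ and $E$ is the component of $e$.
\end{proof}

\begin{theorem}
Theorems~\ref{all} and~\ref{main} and Corollary~\ref{sharp} hold for every odd $k\ge3$.
\end{theorem}

\begin{proof}
Let $A$ be normal. If $m\le3\mu$, then the conclusion of Lemma~\ref{key} holds for $A$ by Lemma~\ref{composite}, and the earlier arguments apply unchanged. So let $m>3\mu$, and let $C$ now be a component of size $\mu$. By \eqref{eq:sum}, and by Lemma~\ref{tool} with $q=1$, $X=C$ and $Y=A$,
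\begin{equation}\label{eq:peel}
f(A)\ge w(C)+f(A\setminus C)\quad\text{and}\quad w(C)\ge |A|+2\mu-2.
\end{equation}
We also have
\begin{equation}\label{eq:three}
w(C)\ge\min\{f(C),(k+2)\mu\}+3\mu.
\end{equation}
This follows from Lemma~\ref{composite} unless $C$ is semi-full, and in that case Lemma~\ref{tool} gives $w(C)\ge2\mu+k(m-2)\ge(2k+2)\mu\ge(k+5)\mu$.

To prove \eqref{eq:ind} for $s\ge3$, use a second induction on $|A|$. By \eqref{eq:peel} we may assume that $w(C)<(s+2)\mu$. Then $4\mu+1\le|A|\le s\mu+1$, so $s\ge4$. By \eqref{eq:three} and the case $s-2$ of \eqref{eq:ind}, we have $w(C)\ge(s+3)\mu-\gamma_{s-2}$, so $\mu<\gamma_{s-2}$. Therefore
$$|A|\le s\gamma_{s-2}\le(s-2)^2\gamma_{s-2}=\gamma_s-\gamma_{s-1},$$
and \eqref{eq:ind} follows from its case $s-1$. This proves Theorem~\ref{all}.

That theorem, \eqref{eq:peel} and \eqref{eq:three} now give
$$f(A)\ge(k+2)|A|-4\,k!+\max\{3\mu,\ |A|-(k+2)\mu\}.$$
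The maximum is at least $3|A|/(k+5)\ge|A|/k$, which proves Theorem~\ref{main}. The proof of Corollary~\ref{sharp} needs no change.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} A. Balog and G. Shakan, On the sum of dilations of a set, \emph{Acta Arith.} 164 (2014), 153--162.

\bibitem{bukh} B. Bukh, Sums of dilates, \emph{Combin. Probab. Comput.} 17 (2008), 627--639.

\bibitem{CHS} J. Cilleruelo, Y. O. Hamidoune and O. Serra, On sums of dilates, \emph{Combin. Probab. Comput.} 18 (2009), 871--880.

\bibitem{DCS} S.-S. Du, H.-Q. Cao and Z.-W. Sun, On a sumset problem for integers, \emph{Electron. J. Combin.} 21 (2014), Paper P1.13.

\bibitem{HR} Y. O. Hamidoune and J. Ru\'e, On dilates sums, arXiv:1005.4233. Published as: A lower bound for the size of a Minkowski sum of dilates, \emph{Combin. Probab. Comput.} 20 (2011), 249--256. Statement numbers refer to the preprint.

\bibitem{L} \v Z. Ljuji\'c, A lower bound for the size of a sum of dilates, arXiv:1101.5425.

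\bibitem{S} G. Shakan, Sum of many dilates, \emph{Combin. Probab. Comput.} 25 (2016), 460--469.

\bibitem{Y} X.-H. Yan, Sums of several linear transformations, arXiv:2612.05519.

\end{thebibliography}

\end{document}
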